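\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
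\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Pimsner algebras with the same KMS states]{Pimsner algebras of classical systems with the same KMS states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two classical systems of $d$ maps have the same KMS states if and only if their Toeplitz-Pimsner algebras, tensored with the UHF algebra of type $(d!)^\infty$, are equivariantly $*$-isomorphic by a map that fixes the coefficients up to approximate unitary equivalence.
The isomorphism passes to the Cuntz-Pimsner algebras, and for two maps no tensor factor is needed.
As an application we show that piecewise conjugacy is equivalent to the existence of such an isomorphism that preserves the coefficients exactly.
\end{abstract}

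\maketitle

\section{Introduction}

In this paper we determine what it means for the Pimsner algebras of two classical systems to have the same KMS states.
By a classical system $(X,\si)$ of multiplicity $d$ we mean a compact metrizable space $X$ with $d$ continuous self-maps.
It has a Toeplitz-Pimsner algebra $\T(X,\si)$ and a Cuntz-Pimsner algebra $\O(X,\si)$, each with a gauge action.
Davidson and Katsoulis \cite{DavKat11} call two systems piecewise conjugate if, after a homeomorphism, their maps agree locally up to a permutation.
They conjectured that this relation classifies the nonselfadjoint tensor algebras.
Kakariadis \cite{Kak15} considered the weaker question of whether piecewise conjugate systems have $*$-isomorphic Pimsner algebras.
As a test he parametrized the KMS states and found that they coincide.
He also observed that coarser relations pass the same test, which left it unclear how much the coincidence says about the algebras.

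The expected route to an isomorphism was through unitary equivalence of the C*-correspondences, which is the complete invariant for isometric isomorphism of the tensor algebras \cite{KakKat14}.
This route is now closed.
Bilich \cite{Bil25} has found piecewise conjugate systems of four maps with non-isomorphic tensor algebras.
Moreover Frausino, Ng and Sims \cite{FNS}, extending \cite{BLRS20}, use KMS states to show that an equivariant $*$-isomorphism of Toeplitz-Pimsner algebras that preserves the coefficient algebras forces unitary equivalence.
Hence there is no such isomorphism for Bilich's systems.

We show that the KMS states nevertheless determine the Pimsner algebras, with their gauge actions, up to a fixed tensor factor.
Let
\[
\U_d=\bC \ \text{ for } d\le 2, \qquad \U_d=M_{(d!)^\infty} \ \text{ for } d\ge 3,
\]
with the trivial circle action.
For systems $(X,\si)$ and $(X,\rho)$ of multiplicity $d$ we consider equivariant $*$-isomorphisms
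\[
\Phi\colon \T(X,\si)\otimes\U_d\longrightarrow\T(X,\rho)\otimes\U_d,
\]
and we prove the following.
\begin{itemize}
\item[(a)] The systems have the same KMS states if and only if there is such a $\Phi$ whose restriction to $C(X)$ is approximately unitarily equivalent to the inclusion, through gauge invariant unitaries (Theorem \ref{T:main}).
\item[(b)] The systems are piecewise conjugate if and only if there is such a $\Phi$ that maps $C(X)$ onto $C(X)$ (Theorem \ref{T:pc}).
\end{itemize}
In both cases $\Phi$ descends to the Cuntz-Pimsner algebras (Theorem \ref{T:CP}).
Thus the question of \cite{Kak15} has a positive answer after tensoring with $\U_d$, and the evidence given there is by itself sufficient for this conclusion.
Item (b) provides an operator algebraic invariant that is complete for piecewise conjugacy, which is the role that the tensor algebra was meant to play.

We make no assumption of minimality, freeness, injectivity or finite dimension.
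The factor $\U_d$ is also unnecessary when $X$ is totally disconnected (Remark \ref{R:zero}).
Already for $d=2$ we obtain isomorphisms between the Pimsner algebras of systems that are not piecewise conjugate (Remark \ref{R:examples}).
By \cite{Bil25,FNS} some tensor factor is needed in (b) when $d=4$.
We do not claim that $\U_d$ is the smallest possible one, and for general $X$ and $d\ge3$ we make no claim of isomorphism without it.

The algebras in question need not be simple or purely infinite, and we construct $\Phi$ directly.
First we obtain approximate unitary equivalences from a matrix amplified form of the simplex conjecture of \cite[Conjecture 3.31]{DavKat11} (Proposition \ref{P:simplex}).
Then we show that any two of them differ by an approximately inner perturbation (Theorem \ref{T:vanish}).
An intertwining argument in the style of Evans and Kishimoto \cite{EvaKis97} completes the proof.

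The main difficulty lies in the second step.
Statements of this kind are usually derived from the Rokhlin property of the canonical shift, following Herman and Ocneanu \cite{HerOcn84} and R{\o}rdam \cite{Ror93}.
That property is not available for arbitrary systems.
However our perturbations live near the points where two of the maps coincide.
Along paths with many such coincidences we build Rokhlin towers of positive elements, in the spirit of \cite{HWZ15}, by adapting the fermionic construction of Bratteli, Kishimoto, R{\o}rdam and St{\o}rmer \cite{BKRS93}.
The remaining paths contribute little on average, and there the perturbation can be switched off slowly.
The short homotopies of unitaries that the towers require come from an idea of Calder and Siegel \cite{CalSie78}; for related length estimates in simple C*-algebras see \cite{Lin13}.

\section{Preliminaries}

\subsection{Pimsner algebras}\label{Ss:Pimsner}

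Let $B$ be a unital C*-algebra and let $\theta\colon B\to M_d(B)$ be a unital $*$-homomorphism.
We write $\T(B,\theta)$ for the universal C*-algebra generated by a unital copy of $B$ and a row isometry $V=[V_1,\dots,V_d]$ with $bV=V\theta(b)$.
It is the closed span of the monomials $V_\mu bV_\nu^*$, and the gauge action multiplies such a monomial by $z^{|\mu|-|\nu|}$.
The words \emph{invariant} and \emph{equivariant} refer to this action.

The projection $P=1-VV^*$ commutes with $B$, and $b\mapsto bP$ is isometric.
By inspecting monomials we see that $Py=yP\in BP$ for invariant $y$, whereas $Py=0$ and $yP\in\sum_iV_iBP$ for $y$ of degree one.
We will use the uniqueness theorem of Fowler and Raeburn \cite[Theorem 2.1]{FowRae99}: a representation of $\T(B,\theta)$ is faithful if it is faithful on $BP$.

For a classical system $(X,\si)$ we put $A=C(X)$ and $\theta_\si(f)=\diag(f\si_1,\dots,f\si_d)$, where juxtaposition denotes composition.
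Then $\T(X,\si)=\T(A,\theta_\si)$.
For a word $\mu=\mu_1\cdots\mu_n$ let $\si_\mu=\si_{\mu_1}\cdots\si_{\mu_n}$, so that $fV_\mu=V_\mu(f\si_\mu)$.
The algebra $\O(X,\si)$ is the quotient of $\T(X,\si)$ by the ideal generated by $J_\si P$, where
\[
J_\si=\{f\in A\mid f\si_1=\dots=f\si_d=0\}^\perp .
\]
If $\U$ is $\bC$ or a UHF algebra then $\T(X,\si)\otimes\U=\T(A\otimes\U,\theta_\si\otimes\id)$ by the uniqueness theorem.
We identify $A$ with $A\otimes1$, and we write $\tr$ for the tracial state of $\U$.
We fix a metric on $X$.

\subsection{Kubo-Martin-Schwinger states}

We consider KMS states for the action of $\mathbb R$ obtained from the gauge action by $t\mapsto e^{it}$.
Let $\L_\si f=\sum_{i}f\si_i$.
By \cite[Theorem 3.3]{Kak15}, for $\beta>\log d$ the KMS${}_\beta$ states on $\T(X,\si)$ are exactly the states
\begin{equation}\label{E:KMS}
\psi_\tau(V_\mu fV_\nu^*)=\delta_{\mu,\nu}\,e^{-|\mu|\beta}(1-e^{-\beta}d)\,\tau\big((1-e^{-\beta}\L_\si)^{-1}f\big),
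\end{equation}
where $\tau$ runs over the states on $A$.

\begin{proposition}\label{P:same}
Let $(X,\si)$ and $(X,\rho)$ be classical systems of multiplicity $d$ and let $\beta>\log d$.
The following are equivalent:
\begin{enumerate}
\item the KMS${}_\beta$ states on $\T(X,\si)$ and on $\T(X,\rho)$ have the same set of restrictions to $A$;
\item $\L_\si=\L_\rho$;
\item for every $x\in X$ there is a permutation $\pi\in\Sym_d$ such that $\si_i(x)=\rho_{\pi(i)}(x)$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both (ii) and (iii) say that $\sum_i\delta_{\si_i(x)}=\sum_i\delta_{\rho_i(x)}$ for all $x$, and (ii) implies (i) by \eqref{E:KMS}.

Assume (i) and put $t=e^{-\beta}$.
The map $\tau\mapsto\psi_\tau|_A$ is affine and injective.
Hence the extreme points of its range are the measures $m_y=\psi_{\delta_y}|_A$ for $y\in X$.
They satisfy
\[
m_y=(1-td)\delta_y+t\sum_i m_{\si_i(y)} .
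\]
Fix $x$ and let $M=\sup_ym_y(\{x\})>0$.
For $y\neq x$ we get $m_y(\{x\})\le tdM<M$.
Therefore $m_x$ is the unique extreme point that gives the largest mass to $\{x\}$.
Consequently $m_x$ is the same for both systems, for every $x$.
This means that $(1-t\L_\si)^{-1}=(1-t\L_\rho)^{-1}$.
\end{proof}

When these conditions hold we say that the systems \emph{have the same KMS states}.
By \eqref{E:KMS} this is the conclusion obtained for piecewise conjugate systems in \cite[Corollary 4.3]{Kak15}.
Systems on different spaces are compared after transporting one of them by a homeomorphism.

\subsection{The canonical shift}

Let $\F$ be the fixed point algebra of $\T(X,\si)$.
It contains the C*-subalgebras
\[
\F_L=\operatorname{span}\{V_\mu fV_\nu^*\mid |\mu|=|\nu|\le L,\ f\in A\}
\]
and the commutative C*-algebra $\D$ generated by all $V_\mu fV_\mu^*$.
Let $I_L$ be the set of words of length at most $L$.
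The elements $V_\mu fPV_\nu^*$ with $|\mu|=|\nu|<L$ and $V_\mu fV_\nu^*$ with $|\mu|=|\nu|=L$ multiply like matrix units over $A$.
Thus
\begin{equation}\label{E:FL}
\F_L\simeq C\big(X,\textstyle\bigoplus_{j\le L}M_{d^j}\big)\subseteq C(X,\B(\bC^{I_L})).
\end{equation}
At the point $x$ the element $V_\mu fV_{\mu'}^*$ sends $e_{\mu'\nu}$ to $f(\si_\nu(x))e_{\mu\nu}$.

On $\F\otimes\U$ we define
\[
\la(y)=\sum_iV_iyV_i^* \qquad\text{and}\qquad \La(y)=1+\la(y-1).
\]
Then $\la$ is an injective $*$-endomorphism, and $\La$ is an isometric endomorphism of the unitary group.
The unitary group acts on itself isometrically by
\[
z\cdot v=zv\La(z)^*,
\]
and we have $zV_iz^*=(z\cdot1)V_i$.
If $y$ commutes with $A\otimes\U$ then so does $\la(y)$, and $\la^L(y)$ commutes with $\F_L\otimes\U$.

We write $[f]^j_{pq}=\la^{j-1}(V_pfV_q^*)$ and say that this element is \emph{at site $j$}.
Note that $\la^j(f)=\sum_p[f]^j_{pp}$.
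For $f,c\in A$ and $j<l$ the covariance relations give
\begin{equation}\label{E:comm}
\begin{split}
\big\|\big[f,[c]^l_{pq}\big]\big\|&=\max_{|\mu|=l-1}\|(f\si_{\mu p}-f\si_{\mu q})\,c\|,\\
\big\|\big[[f]^j_{p'q'},[c]^l_{pq}\big]\big\|&=\big\|\big[f,[c]^{l-j}_{pq}\big]\big\|.
\end{split}
\end{equation}
In particular both commutators vanish when $p=q$.

Finally we write $C_\infty=\ell^\infty(C)/c_0(C)$ for the sequence algebra of a unital C*-algebra $C$.
It contains $C$ as the constant sequences, and its unitaries lift to sequences of unitaries.
The maps $\la$ and $\La$ are applied to sequences termwise.

\section{Families of block unitaries}

For a partition $\P$ of a finite set $I$ let $G(\P,n)$ be the group of unitaries on $\bC^I\otimes\bC^n$ that are block diagonal for $\P$, have determinant one on every block, and are the identity on every singleton block.
It is a product of special unitary groups, hence compact, connected and simply connected.
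It increases when $\P$ becomes coarser.

A \emph{partitioned complex} over $I$ is a finite complex $Q$ of convex polytopes with a partition $\P_c$ of $I$ for every cell $c$, such that $\P_{c'}$ refines $\P_c$ when $c'$ is a face of $c$.
For $y\in Q$ we write $\P_y$ for the partition of the smallest cell containing $y$.
A \emph{section} is a continuous map $W$ on $Q$ with $W(y)\in G(\P_y,n)$ for all $y$.
It is \emph{null-homotopic} if it is homotopic to $1$ through sections.

\subsection{The simplex of permutations}

Let $\Pi$ be the simplex with vertex set $\Sym_d$.
For a face $c$ let $H_c$ be the group generated by the $\pi^{-1}\pi'$ for vertices $\pi,\pi'$ of $c$.
Let $\P_c$ be the partition of $\{1,\dots,d\}$ into $H_c$-orbits.

\begin{proposition}\label{P:simplex}
There are an $N$ with $M_N^{\otimes\infty}\simeq\U_d$ and a continuous map $u$ from $\Pi$ to the unitaries of $M_d\otimes M_N$ such that:
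\begin{enumerate}
\item $u(\pi)=U_\pi\otimes1$ with $U_\pi e_i=\pm e_{\pi(i)}$, for every vertex $\pi$;
\item $u(y)^*u(y')\in G(\P_c,N)$ whenever $y$ and $y'$ are in the face $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $d=1$ is trivial.
For $d=2$ take $N=1$ and the rotations through angles from $0$ to a right angle.

Let $d\ge3$ and let $U_\pi$ be the permutation matrices.
For a subgroup $H\le\Sym_d$ with orbit partition $\P_H$ let
\[
G_H=\varinjlim_{j\ge1} G(\P_H,(d!)^j)
\]
under the maps $g\mapsto g\otimes1_{d!}$, with the direct limit topology.
This space is connected and simply connected.
Each connecting map is a pointwise product of $d!$ conjugates of the corner embedding, and the latter is an isomorphism on $\pi_k$ for large $j$.
Hence every $\pi_k(G_H)$ is a $\bZ[1/d!]$-module.
Since $d!$ is even we have $U_h\otimes1\in G_H$ for $h\in H$.
Thus $H$ acts on $G_H$ by left translations that are homotopic to the identity.

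Let $EH$ be the realization of the simplicial set with $k$-simplices $H^{k+1}$, and let $BH=H\backslash EH$.
The $BH$ are subcomplexes of $B\Sym_d$ with $BH\cap BH'=B(H\cap H')$.
The reduced cohomology of $BH$ with coefficients in a $\bZ[1/d!]$-module vanishes.
By Mayer-Vietoris and induction on the number of terms, the same holds for every non-empty union of these subcomplexes.

By induction on $|H|$ we construct $H$-equivariant maps $u_H\colon EH\to G_H$ that extend $u_{H'}$ for all $H'\le H$.
For the trivial group take the value $1$.
For $H\neq\{1\}$ the maps $u_{H'}$ with $H'\lneq H$ define sections of the bundle $EH\times_HG_H\to BH$ over the subcomplexes $BH'$.
These agree on the intersections, and so define a section over $\bigcup_{H'\lneq H}BH'$.
The obstructions to extending it over $BH$ lie in the groups
\[
H^{k+1}\Big(BH,\bigcup_{H'\lneq H}BH';\pi_k(G_H)\Big),
\]
with untwisted coefficients, and these are zero.
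This gives $u_H$.

Identify $\Pi$ with a simplex of $E\Sym_d$ that lists every permutation once, and let $u$ be the restriction of $u_{\Sym_d}$.
A face $c$ with a vertex $\pi$ is contained in $\pi EH_c$, so that $u(c)\subseteq U_\pi G_{H_c}$.
By compactness these finitely many inclusions hold at a finite stage $N=(d!)^j$.
\end{proof}

\begin{remark}\label{R:sym}
Let $y\mapsto y^{-1}$ be the affine extension of inversion to $\Pi$.
Since $H_{c^{-1}}=\pi H_c\pi^{-1}$ for every vertex $\pi$ of $c$, the map $y\mapsto u(y^{-1})^*$ also satisfies (i) and (ii).
\end{remark}

\subsection{Short homotopies}

In the next proposition it is essential that the Lipschitz constant does not depend on $Q$, $I$ or $n$.
The Claim in its proof is a version for sections of the uniform homotopy theorem of \cite{CalSie78}.

\begin{proposition}\label{P:short}
Let $W$ be a null-homotopic section over a partitioned complex $Q$.
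Then there are a power $r$ of $2$ and a continuous family of unitaries $Y(y,s)$ on $\bC^I\otimes\bC^n\otimes\bC^r$, for $y\in Q$ and $s\in[0,1]$, such that $Y(y,s)$ is block diagonal for $\P_y$ and
\[
Y(y,0)=1,\qquad Y(y,1)=W(y)\otimes1,\qquad \|Y(y,s)-Y(y,s')\|\le7|s-s'|.
\]
\end{proposition}

\begin{proof}
Write $G_c=G(\P_c,n)$, and give spaces of paths the uniform topology.

\smallskip\noindent\textbf{Claim.}
There is a compact set $K$ of paths such that every null-homotopic section has a null-homotopy $h$ through sections with $h(y,\cdot)\in K$ for all $y\in Q$.

\smallskip\noindent\textbf{Proof of the Claim.}
By Bott's theorem \cite[Theorem 21.7]{Mil63} the loop space $\Omega G_c$ is homotopy equivalent to a CW complex $Z$ with finite skeleta.
Let $a\colon\Omega G_c\to Z$ and $b\colon Z\to\Omega G_c$ be homotopy inverses.
Given $k$ and a compact set $C\subseteq\Omega G_c$, choose a finite subcomplex $Z_0$ containing $a(C)$ and the $k$-skeleton.
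Let $C'$ be the union of $b(Z_0)$ with the track of $C$ under a homotopy from $\id$ to $ba$.
Then $C'$ is compact.
Since $(Z,Z_0)$ is $k$-connected, every map $(D^k,\partial D^k)\to(\Omega G_c,C)$ is homotopic relative to $\partial D^k$ to a map into $C'$.

The path fibration over each $G_c$ is locally trivial.
Hence there is a compact set $K_*$ of paths such that, near every point of every $G_c$, it has a local section with values in $K_*$.

Now let $h$ be a homotopy from $1$ to a section $W'$.
Subdivide $Q$ into simplices so small that on each simplex $\Delta$, with carrier cell $c$, there is a continuous choice of paths $s_\Delta(y)\in K_*$ in $G_c$ from $1$ to $W'(y)$.
Suppose that over the $(k-1)$-skeleton the paths $h(y,\cdot)$ lie in a compact set $K_{k-1}$, where $K_{-1}=\emptyset$.
On a $k$-simplex $\Delta$ the pointwise product $s_\Delta^{-1}h$ maps $\Delta$ to $\Omega G_c$ and $\partial\Delta$ to $C_c=K_*^{-1}K_{k-1}\cap\Omega G_c$.
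So it can be deformed into $C_c'$ relative to $\partial\Delta$.

These deformations multiply $h$ by loops $\om_t(y)\in\Omega G(\P_y,n)$, defined for $y$ in the $k$-skeleton, with $\om_0=1$.
By the homotopy extension property $\om$ extends over the remaining simplices one at a time.
Thus we get a null-homotopy of $W'$ whose paths over the $k$-skeleton lie in $K_k=K_{k-1}\cup\bigcup_cK_*C_c'$.
The sets $K_k$ depend neither on $W'$ nor on the subdivision, and $K=K_{\dim Q}$ proves the Claim.

\smallskip
The set $K$ is equicontinuous.
Choose a power $r$ of $2$ such that its members vary by at most $1/2$ on intervals of length $1/r$.
Apply the Claim to the section $W^r$ and put $h_i=h(\cdot,i/r)$.
Let
\[
g_i=W^ih_i^* \qquad\text{and}\qquad v_i=h_ih_{i-1}^* .
\]
Then $g_0=g_r=1$, $\|v_i-1\|\le1/2$ and $g_iv_ig_{i-1}^*=W$.
For $g=\diag(g_1,\dots,g_r)$, $v=\diag(v_1,\dots,v_r)$ and the cyclic shift $T\in M_r$ this reads
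\[
W\otimes1=g\,v\,Tg^*T^* .
\]
Let $T_s$ be a $\pi$-Lipschitz path of unitaries in $M_r$ from $1$ to $T$.
Then $Y(\cdot,s)=g\,e^{s\log v}\,T_sg^*T_s^*$ is as required, since $\|\log v\|+2\pi<7$.
\end{proof}

\section{Approximately inner perturbations}

In this section we fix a classical system $(X,\si)$ with $d\ge2$.
We enumerate the pairs $\{p,q\}$ of distinct letters by $\ka=1,\dots,R$, where $R=\binom d2$.

\subsection{Rokhlin towers}

Fix closed sets $X_{pq}=X_{qp}$ on which $\si_p=\si_q$.
We write $\sh$ for the automorphism of $C(\bZ/m)$ given by $(\sh F)_{i+1}=F_i$.
Item (i) below provides $R$ towers of height $m$, each with a copy of $M_r$ that is fixed by the shift.
Item (ii) says that the visits to the sets $X_{pq}$ that are not covered by the towers are rare.

\begin{proposition}\label{P:towers}
Let $m$ and $r$ be powers of $2$ and let $\eps>0$.
There are elements $0=\chi_{0,L}\le\chi_{1,L}\le\dots\le\chi_{R,L}\le1$ of $\D\cap\F_L$, for $L\ge1$, with the following properties.
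\begin{enumerate}
\item Let $\chi_\ka=(\chi_{\ka,L})_L\in\F_\infty$.
For $\ka=1,\dots,R$ there is a $*$-homomorphism
\[
\Theta_\ka\colon C_0(0,1]\otimes C(\bZ/m)\otimes M_r\to\F_\infty
\]
with $\Theta_\ka(f\otimes1\otimes1)=f(\chi_\ka-\chi_{\ka-1})$ and $\la\Theta_\ka=\Theta_\ka(\id\otimes\sh\otimes\id)$.
Its range commutes with $A$ and $\chi_{\ka-1}$, and is represented by sequences whose $L$-th term is in $\F_L$.
\item For every $L$ there is a positive contraction $g_L=\sum_pV_pg_{p,L}V_p^*$ with $g_{p,L}\in A$ equal to $1$ on a neighborhood of $\bigcup_{q\ne p}X_{pq}$.
There is also an element $h_L$ in the C*-algebra $\Z_L\subseteq\D$ generated by all $\la^j(A)$ and $\la^j(g_L)$, $j\ge0$, such that
\[
(1-\chi_{R,L})\la^L(g_L)\le h_L
\quad\text{and}\quad
\limsup_L\Big\|\frac1L\sum_{j=1}^L\la^j(h_L)\Big\|\le\eps .
\]
\end{enumerate}
If $\si_p=\si_q$ on a neighborhood of $X_{pq}$ for all $p\ne q$, then the sequences in \textup{(i)} can be taken in $\F\cap A'$.
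\end{proposition}

\begin{proof}
We suppress the index $L$ and use the same symbol for a bounded sequence and its class in $\F_\infty$.
Implied constants do not depend on $L$.

Let $S=\lfloor L^{1/4}\rfloor$ and fix a dense sequence $(f_i)$ in $A$.
By recursion on $i=-S,\dots,L+S$, choose for every $\ka=\{p,q\}$ a continuous function $c_i^\ka\colon X\to[0,1]$ that is $1$ on a neighborhood of $X_{pq}$.
We require that $c_i^\ka$ decreases with $i$, and that
\begin{equation}\label{E:scales}
|f\si_{\mu p}-f\si_{\mu q}|\le L^{-2}\quad\text{on the support of }c_i^\ka
\end{equation}
for all $|\mu|\le L$ and all $f$ in $\{f_1,\dots,f_L\}\cup\{c_{i'}^{\ka'}\mid i'<i,\ 1\le\ka'\le R\}$.
This is possible since the finitely many functions on the left vanish on $X_{pq}$.
By \eqref{E:comm}, exchanging the letters $p$ and $q$ on the support of $c_i^\ka$ almost commutes with the functions of smaller index at smaller sites.

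Under the last assumption of the statement we also take $c_i^\ka$ supported where $\si_p=\si_q$.
Then all the elements constructed below commute with $A$.

For $\ka=\{p,q\}$ and $-S<s\le S+1$ define
\[
n_j^\ka=[(c_j^\ka)^2]^j_{pp}+[(c_j^\ka)^2]^j_{qq},\qquad
\nu_\ka=\frac1L\sum_{j=1}^Ln_j^\ka,\qquad
D_s=\frac1L\sum_{j=1}^L\sum_{\ka}\la^j(c^\ka_{j-s}).
\]
Then $0\le D_s\le D_{s+1}\le R$ and $\la(D_s)=D_{s+1}+O(1/L)$.
The density $\nu_\ka$ need not be almost fixed by $\la$, because the function $c_j^\ka$ changes with the site.
We remedy this by cutting with $1-\zeta$, where
\[
H=S^{-1/2}\sum_{s=1}^S(D_s-D_{1-s}) \qquad\text{and}\qquad \zeta=\min\{H,1\}.
\]
All these elements are in $\D\cap\F_L$, and we set
\[
\chi_\ka=(1-\zeta)\min\{1,\eps^{-1}(\nu_1+\dots+\nu_\ka)\}.
\]

\smallskip\noindent\textbf{Claim 1.}
In $\F_\infty$ we have $(1-\zeta)(D_1-D_0)=0$ and $\la(\chi_\ka)=\chi_\ka$.
Moreover item (ii) holds.

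\smallskip\noindent\textbf{Proof of Claim 1.}
Since $H\ge S^{1/2}(D_1-D_0)\ge 0$ we get $0\le(1-\zeta)(D_1-D_0)\le S^{-1/2}$.
The sum for $\la(H)-H$ telescopes and is $O(S^{-1/2})$, so that $\la(\zeta)=\zeta$ in $\F_\infty$.
Furthermore $0\le\la(n_j^\ka)-n^\ka_{j+1}\le2\la^{j+1}(c^\ka_j-c^\ka_{j+1})$ and
\begin{equation}\label{E:jump}
\frac1L\sum_{j=1}^L\la^{j+1}(c_j^\ka-c_{j+1}^\ka)\le D_1-D_0+O(1/L).
\end{equation}
Hence $(1-\zeta)(\la(\nu_\ka)-\nu_\ka)=0$ in $\F_\infty$, and so $\la(\chi_\ka)=\chi_\ka$.

For item (ii) let $g_p=\max_{\ka\ni p}(c_L^\ka)^2$ and $\bar g=\frac1L\sum_{j=0}^{L-1}\la^j(g)$.
Then $\bar g\le\sum_\ka\nu_\ka$, and therefore $1-\chi_R\le H+(1-\bar g/\eps)_+$.
Thus we may take
\[
h=H+(1-\bar g/\eps)_+\,\la^L(g).
\]
By telescoping, the average of $\la^j(D_{s+1}-D_s)$ over $1\le j\le L$ is $O(1/L)$.
Hence that of $\la^j(H)$ is $O(S^{3/2}/L)$, which tends to zero.

For the second summand fix a character of $\D$ and let $x_i\in[0,1]$ be its value on $\la^i(g)$.
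It suffices to bound the sum of $x_{L+j}$ over those $j\in[1,L]$ for which $x_j+\dots+x_{j+L-1}<\eps L$.
If $j_0$ is the largest such $j$, then $L+j\in[j_0,j_0+L-1]$ for all the others.
So the sum is at most $\eps L+1$, and Claim 1 is proved.

\smallskip
Now fix $\ka=\{p,q\}$ and drop it from $c_j^\ka$ and $n_j^\ka$.
The symmetry $Z_j=1-2[1]^j_{pp}$ anticommutes with $[c]^j_{pq}$, and it commutes with $[c]^l_{pq}$ for $l\ne j$.
Let
\[
a_j=Z_1\cdots Z_{j-1}[c_j]^j_{pq}.
\]
Write $\{x,y\}=xy+yx$.
We have $a_j^2=0$ and $\{a_j,a_j^*\}=n_j$.
For $j\ne l$ the anticommutators $\{a_j,a_l\}$ and $\{a_j,a_l^*\}$ are $O(L^{-2})$ by \eqref{E:comm} and \eqref{E:scales}.

Let $2^K=mr$.
Put $\om_0=1$ and $\om_k=\exp(2\pi i\,2^{k-1}/m)$ for $1\le k\le K$.
For $0\le k,l\le K$ define
\[
b_k=L^{-1/2}\sum_{j=1}^L\om_k^j(j/L)^ka_j,
\qquad
\Gamma_{kl}=\frac1L\sum_{j=1}^L(\om_k\bar\om_l)^j(j/L)^{k+l}n_j .
\]
Then $\{b_k,b_l\}$ and $\{b_k,b_l^*\}-\Gamma_{kl}$ are $O(1/L)$.
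In particular the $b_k$ are bounded, and in $\F_\infty$ we have
\begin{equation}\label{E:CAR}
\{b_k,b_l\}=0 \qquad\text{and}\qquad \{b_k,b_l^*\}=\Gamma_{kl}.
\end{equation}

\smallskip\noindent\textbf{Claim 2.}
In $\F_\infty$ the $b_k$ commute with $A$, $Z_1$, $\zeta$, all $\nu_{\ka'}$ and all entries of $\Gamma$.
Moreover
\begin{equation}\label{E:cov}
(1-\zeta)\la(b_k)=\bar\om_k(1-\zeta)Z_1b_k .
\end{equation}

\smallskip\noindent\textbf{Proof of Claim 2.}
We have $\|[f_i,b_k]\|=O(L^{-3/2})$ for $i\le L$, and $Z_1$ commutes with $a_j$ for $j\ge2$.
Each of $D_s$, $\nu_{\ka'}$ and $\Gamma_{k'l'}$ has the form $y=\frac1L\sum_jy_j$, where $y_j$ is a bounded element of $\D$ at site $j$ built from functions of index at most $j+S$.
By \eqref{E:comm} and \eqref{E:scales} the commutator $[a_l,y_j]$ is zero for $j>l$ and $O(L^{-2})$ for $j<l-S$.
Hence $\|[a_l,y]\|=O(S/L)$ and $\|[b_k,y]\|=O(SL^{-1/2})$.
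It follows that $\|[b_k,H]\|=O(S^{3/2}L^{-1/2})$ also tends to zero.
So does $\|[b_k,\zeta]\|$, because $\zeta$ is a fixed continuous function on $[0,1]$ of $(1+H)^{-1}$.

For \eqref{E:cov} observe that
\[
Z_1\la(a_j)=a_{j+1}+a_j', \qquad\text{where } a_j'=Z_1\cdots Z_j[c_j-c_{j+1}]^{j+1}_{pq}.
\]
Therefore $Z_1\la(b_k)=\bar\om_kb_k+b'+b''+O(L^{-1/2})$, where $b'$ and $b''$ are the sums of $L^{-1/2}\om_k^j(j/L)^ka_j'$ over the even and the odd $j$ respectively.
If $l\ge j+2$ then $a_j'$ involves only functions of index less than $l$, while $0\le c_l-c_{l+1}\le c_l$.
Thus $\{a_j',a_l'^*\}=O(L^{-2})$.
By \eqref{E:jump} we obtain
\[
b'b'^*\le\{b',b'^*\}\le D_1-D_0+O(1/L).
\]
Hence $(1-\zeta)b'=0$ in $\F_\infty$ by Claim 1.
The same holds for $b''$, and Claim 2 is proved.

\smallskip\noindent\textbf{Claim 3.}
If $\varphi$ is a character of $\D_\infty$ with $\varphi(\nu_\ka)>0$, then the matrix $\varphi(\Gamma)$ is positive definite.

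\smallskip\noindent\textbf{Proof of Claim 3.}
The formula $F\mapsto\varphi\big(\frac1L\sum_jF(j/L,j)n_j\big)$ defines a measure on $[0,1]\times\bZ/m$ of mass $\varphi(\nu_\ka)$.
It has no atoms, since $n_j\le1$ implies that it is dominated by the uniform measure.
The matrix $\varphi(\Gamma)$ is the Gram matrix of the functions $(t,j)\mapsto\om_k^jt^k$ for this measure.
A non-trivial linear combination of these functions has finitely many zeros, which proves Claim 3.

\smallskip
Let $\Delta=\chi_\ka-\chi_{\ka-1}$, so that $0\le\Delta\le\eps^{-1}(1-\zeta)\nu_\ka$.
If $\Delta=0$ take $\Theta_\ka=0$.
Otherwise extend $\la$ normally to the bidual of $\F_\infty$.
Let $E_t$ and $E$ be the spectral projections of $\Delta$ for $[t,1]$ and $(0,1]$.
They are fixed by $\la$ and commute with the $b_k$.
By Claim 3 and compactness the matrix $E_t\Gamma$ is invertible in the corner of $E_t$, for every $t>0$.

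View $b=(b_k)$ as a column.
By \eqref{E:CAR} and Claim 2 the entries of $E_t\Gamma^{-1/2}b$ satisfy the canonical anticommutation relations with unit $E_t$.
They are compatible as $t$ decreases, so they have strong limits $\tilde b_k$ that satisfy these relations with unit $E$.
Let $\om=\diag(\om_0,\dots,\om_K)$.
Equations \eqref{E:CAR} and \eqref{E:cov} give $E\la(\Gamma)=E\om^*\Gamma\om$, and consequently $\la(\tilde b_k)=\bar\om_kZ_1\tilde b_k$.

The elements $x_k=\tilde b_k(\tilde b_0+\tilde b_0^*)$ for $1\le k\le K$ again satisfy the canonical anticommutation relations.
Thus they generate a copy of $M_{2^K}$ with unit $E$.
Since $Z_1^2=1$ we now have $\la(x_k)=\bar\om_kx_k$.
Hence on this copy $\la=\Ad U$ for
\[
U=\prod_{k=1}^K(x_k^*x_k+\bar\om_kx_kx_k^*).
\]
The eigenvalues of $U$ are the $m$-th roots of unity, each with multiplicity $r$.
So $U$ is unitarily equivalent to the cyclic shift of order $m$ tensored with $1_r$.
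This gives a unital embedding $\iota$ of $C(\bZ/m)\otimes M_r$ into $M_{2^K}$ with $\la\iota=\iota(\sh\otimes\id)$.

Define $\Theta_\ka(f\otimes y)=f(\Delta)\iota(y)$.
If $f$ vanishes near $0$ then in this product $\Gamma^{-1/2}$ can be replaced by a continuous function of $\Gamma$.
Hence the range of $\Theta_\ka$ lies in the C*-algebra generated by $\Delta$, the $\Gamma_{kl}$ and the $b_k$.
Item (i) now follows from Claims 1 and 2.
\end{proof}

\subsection{A vanishing theorem}

Let $\U$ be $\bC$ or a UHF algebra and let $B=A\otimes\U$.
Fix the following data:
\begin{itemize}
\item a null-homotopic section $W\colon Q\to M_d\otimes M_n$ over a partitioned complex $Q$ over $\{1,\dots,d\}$;
\item unital $*$-homomorphisms $\iota_k\colon M_n\to\U$ with $\|[\iota_k(a),b]\|\to0$ for all $a\in M_n$ and $b\in\U$;
\item continuous maps $\xi_k\colon X\to Q$.
\end{itemize}
Let $X^k_{pq}$ be the set of $x$ such that $p$ and $q$ are in the same block of $\P_{\xi_k(x)}$.
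Let $w_k=(\id\otimes\iota_k)(W\xi_k)\in M_d(B)$.

\begin{theorem}\label{T:vanish}
Suppose that
\begin{equation}\label{E:close}
\lim_k\ \sup\{\dist(\si_p(x),\si_q(x))\mid x\in X^k_{pq},\ 1\le p,q\le d\}=0.
\end{equation}
Then there are unitaries $z_k\in\F\otimes\U$ such that
\[
\|z_kVz_k^*-Vw_k\|\to0 \qquad\text{and}\qquad \|[z_k,b]\|\to0 \ \text{ for all } b\in B.
\]
If in addition $\si_p=\si_q$ on a neighborhood of the closure of $\bigcup_kX^k_{pq}$ for all $p\neq q$, then the $z_k$ can be chosen to commute with $A$.
\end{theorem}

\begin{proof}
For the first statement let $X_{pq}$ be the set where $\si_p=\si_q$.
For the second let $X_{pq}$ be the closure of $\bigcup_kX_{pq}^k$, and read $\F\cap A'$ for $\F$ throughout.
In both cases every neighborhood of $X_{pq}$ contains $X^k_{pq}$ for large $k$.

Let $W_t$ be a homotopy of sections from $1$ to $W$.
By interpolating with exponentials on a fine partition of $[0,1]$ we may assume that it is $\ell$-Lipschitz in $t$, for some $\ell$.
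Let $\B=(\F\otimes\U)_\infty$ and $\C=\B\cap B'$, so that $\la(\C)\subseteq\C$.
Define
\[
v_t=\Big(1+V\big((\id\otimes\iota_k)(W_t\xi_k)-1\big)V^*\Big)_k .
\]
By \eqref{E:close} this is an $\ell$-Lipschitz path of unitaries in $\C$.
We have $v_0=1$, and the $k$-th term of $v_1$ multiplies $V$ to $Vw_k$.
By lifting and a diagonal argument it suffices to find unitaries $z\in\B$ that almost commute with a given finite subset of $B$ and make $\|z\cdot v_1-1\|$ arbitrarily small.

Fix $\eps>0$ and a power $m$ of $2$.
Write $v_t^{(j)}=v_t\La(v_t)\cdots\La^{j-1}(v_t)$.

\smallskip\noindent\textbf{Claim 1.}
There are a power $r$ of $2$ and a norm continuous family of unitaries $Y_t(s)\in M_r\otimes\C$, which is $7$-Lipschitz in $s$, with $Y_t(0)=1$ and $Y_t(1)=1\otimes v_t^{(m)}$.

\smallskip\noindent\textbf{Proof of Claim 1.}
We make $\widetilde Q=[0,1]\times Q^{I_m}$ into a partitioned complex over $I_m$.
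At the point $(t,(y_\nu))$ the partition is generated by declaring $\mu p\nu$ and $\mu q\nu$ equivalent when $p$ and $q$ are in the same block of $\P_{y_\nu}$.
For $0\le j<m$ consider the section that acts as $W_t(y_\nu)$ on $\operatorname{span}\{e_{\mu p\nu}\mid1\le p\le d\}\otimes\bC^n$ whenever $|\mu|=j$, and trivially on words of length at most $j$.
Let $\widetilde W$ be the product of these $m$ sections in the order of increasing $j$.
It is null-homotopic, by shrinking $t$ to $0$.
Let $r$ and $Y$ be given by Proposition \ref{P:short} for $\widetilde W$.

Under \eqref{E:FL}, the $k$-th term of $v_t^{(m)}$ is obtained by composing $\widetilde W$ with
\[
x\mapsto\big(t,(\xi_k\si_\nu(x))_\nu\big)
\]
and applying $\iota_k$.
Define $Y_t(s)$ from $Y(\cdot,s)$ in the same way.
It is norm continuous because $Y$ is uniformly continuous.

If two words $\mu$ and $\mu'$ are equivalent at the image of $x$, then $\si_\mu(x)$ and $\si_{\mu'}(x)$ are close.
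Indeed their distance tends to zero with $k$, uniformly in $x$, by \eqref{E:close} and uniform continuity.
Under the additional assumption these points are equal.
Since $Y$ is block diagonal, the terms of $Y_t(s)$ commute with $A$ asymptotically, and exactly in the second case.
They commute with $\U$ asymptotically by the assumption on $\iota_k$.
This proves Claim 1.

\smallskip
Apply Proposition \ref{P:towers} to $m$, $r$ and $\eps$.
For a positive contraction $\chi\in\D\cap\F_L$ there is a $*$-homomorphism $C[0,1]\otimes\C\to\C$ given by $f\otimes y\mapsto f(\chi)\la^L(y)$.
Let $v_L[\chi]$ be the unitary such that $v_L[\chi]-1$ is the image of the function $t\mapsto v_t-1$.
Then $v_L[0]=1$ and
\begin{equation}\label{E:step0}
(v_1^{(L)})^*\cdot v_1=\La^L(v_1)=v_L[1-\chi_{0,L}].
\end{equation}

\smallskip\noindent\textbf{Claim 2.}
For $\ka=1,\dots,R$ there are unitaries $z_L\in\B$ that asymptotically commute with $B$ and satisfy
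\[
\limsup_L\big\|z_L\cdot v_L[1-\chi_{\ka-1,L}]-v_L[1-\chi_{\ka,L}]\big\|\le14/m .
\]

\smallskip\noindent\textbf{Proof of Claim 2.}
For $0\le i\le m$ let
\[
y_{t,i}=v_t^{(i)}\La^i\big(Y_t(1-i/m)\big)\in M_r\otimes\C,
\]
where $\la$ acts trivially on $M_r$.
Then $y_{t,0}=v_t^{(m)}=y_{t,m}$, so we may read $i$ in $\bZ/m$.
Moreover
\begin{equation}\label{E:tower}
\|v_t\La(y_{t,i})-y_{t,i+1}\|\le7/m .
\end{equation}

Let $\E$ be the algebra of continuous functions of $(t,t')\in[0,1]^2$ with values in $C(\bZ/m)\otimes M_r$ that are scalar when $t'=0$.
It is the tensor product of $C[0,1]$ with the unitization of the domain of $\Theta_\ka$.
Hence $\Theta_\ka$ extends to a unital $*$-homomorphism $\Theta\colon\E\to\F_\infty$ that sends the coordinate $t$ to $1-\chi_{\ka-1}$.
It sends the function $s=\max\{t-t',0\}$ to $1-\chi_\ka$.
Checking on generators we get $\la(\Theta(F))=\Theta(\sh F)\la(1)$.

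Since $\la^L(\C)$ commutes with $\F_L$ and $\E$ is nuclear, there is a $*$-homomorphism
\[
\Psi\colon\E\otimes\C\to\B_\infty\cap B', \qquad \Psi(F\otimes y)=\Theta(F)\,(\la^L(y))_L .
\]
It satisfies $\la\Psi=\Psi(\sh\otimes\la)$.
Let $y\in\E\otimes\C$ be the unitary with $y(t,t')_i=y_{s,i}y_{t,i}^*$; note that it equals $1$ when $t'=0$.
Using \eqref{E:tower} twice we have
\[
\big\|y(t,t')_{i+1}\,v_t\,\La(y(t,t')_i)^*-v_s\big\|\le14/m
\]
for all $t$, $t'$ and $i$.
Hence any unitary lift $(z_L)$ of $1+\Psi(y-1)$ is as required, and Claim 2 is proved.

\smallskip\noindent\textbf{Claim 3.}
For every $L$ there is a unitary $z\in\C$ with
\[
\big\|z^*\cdot v_L[1-\chi_{R,L}]-1\big\|\le\ell\,\Big\|\frac1L\sum_{j=1}^L\la^j(h_L)\Big\| .
\]

\smallskip\noindent\textbf{Proof of Claim 3.}
Sections are the identity on singleton blocks.
Hence the $p$-th row and column of $W_t\xi_k-1$ vanish outside $\bigcup_{q\ne p}X^k_{pq}$, and so
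\[
g_L(v_t-1)=v_t-1=(v_t-1)g_L .
\]
In particular $g_L$ commutes with $v_t$.
It follows that $\la^j(a)$ commutes with $\la^i(v_t)$ for all $a\in A\cup\{g_L\}$ and all $i,j$.
Indeed for $i>j$ we use that $\la(\C)$ commutes with $\F_1$, and for $i<j$ that $\la(\D)$ commutes with $\F_1\otimes\U$.

Let $y_t=v_L[t(1-\chi_{R,L})]$.
By the above $\Z_L$ commutes with all $\La^j(y_t)$.
Furthermore $|v_t-v_s|^2\le\ell^2(t-s)^2g_L^2$, and hence
\[
|y_t-y_s|^2\le\ell^2(t-s)^2(1-\chi_{R,L})^2\la^L(g_L)^2\le\ell^2(t-s)^2h_L^2 .
\]
Let $\pi$ be an irreducible representation of the C*-algebra generated by $\Z_L$ and all $\La^j(y_t)$.
Then $\pi(\Z_L)$ consists of scalars, and therefore
\[
\|\pi(\La^j(y_t)-\La^j(y_s))\|\le\ell\,|t-s|\,\pi(\la^j(h_L)).
\]
Define $z$ by the first of the following products, taken in the order of increasing $j$.
The second equality holds since $y_0=1$:
\[
z=y_1\prod_{j=1}^L\La^j(y_{1-j/L}),
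\qquad
y_1\La(z)=y_1\prod_{j=1}^L\La^j(y_{1-(j-1)/L}).
\]
Comparing factor by factor gives $\|\pi(y_1\La(z)-z)\|\le\frac\ell L\sum_{j=1}^L\pi(\la^j(h_L))$.
Taking the supremum over $\pi$ proves Claim 3.

\smallskip
Combine \eqref{E:step0}, Claim 2 for $\ka=1,\dots,R$, and Claim 3.
We obtain unitaries $z_L\in\B$ that asymptotically commute with $B$ and satisfy
\[
\limsup_L\|z_L\cdot v_1-1\|\le14R/m+\ell\eps .
\]
Since $R$ and $\ell$ do not depend on $m$ and $\eps$, the proof is complete.
\end{proof}

\section{Isomorphisms of Pimsner algebras}

\subsection{The Toeplitz-Pimsner algebra}

We begin with the intertwining argument, which is modelled on \cite{EvaKis97}.
We write $V'$ and $P'$ for the row isometry and the projection of $\T(B,\theta')$.

\begin{proposition}\label{P:EK}
Let $B$ be a separable unital C*-algebra and let $\theta,\theta'\colon B\to M_d(B)$ be unital $*$-homomorphisms.
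Let $u_k\in M_d(B)$ be unitaries with $u_k\theta(b)u_k^*\to\theta'(b)$ for all $b\in B$.
Suppose that for every choice of integers $l(k)>k$ there are invariant unitaries $z_k\in\T(B,\theta)$ and $z_k'\in\T(B,\theta')$ that asymptotically commute with $B$ and satisfy
\[
\|z_kVz_k^*-Vu_{l(k)}^*u_k\|\to0 \qquad\text{and}\qquad \|z_k'V'z_k'^*-V'u_{l(k)}u_k^*\|\to0 .
\]
Then there is an equivariant $*$-isomorphism $\Phi\colon\T(B,\theta)\to\T(B,\theta')$, and there are invariant unitaries $y_n$ with $y_n\Phi(b)y_n^*\to b$ for all $b\in B$.
If the $z_k$ and $z_k'$ can always be chosen to commute with a subalgebra $A\subseteq B$, then we can arrange that $\Phi|_A=\id$.
\end{proposition}

\begin{proof}
Since $l(k)$ is arbitrary, the hypothesis holds uniformly.
That is, given a finite subset of $B$ and a tolerance, there is a $k_0$ such that suitable unitaries exist for all $l>k\ge k_0$.

We will choose $k_1<k_2<\cdots$.
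Put $a_0=1$, and let $a_n=a_{n-1}u_{k_n}^*$ for odd $n$ and $a_n=a_{n-1}u_{k_n}$ for even $n$.
Let $\theta_n=\Ad(a_n)\theta$ for even $n$ and $\theta_n=\Ad(a_n)\theta'$ for odd $n$.
Then
\[
\|\theta_n(b)-\theta_{n-1}(b)\|=\|u_{k_n}\theta(b)u_{k_n}^*-\theta'(b)\| .
\]
So if the $k_n$ grow fast enough then $(\theta_n)$ converges pointwise to a unital $*$-homomorphism $\theta_\infty$.

For even $n$ we will define invariant unitaries $Z_n\in\T(B,\theta)$ with $Z_0=1$, and we put
\[
\pi_n(b)=Z_nbZ_n^* \qquad\text{and}\qquad T_n=Z_nVa_n^*Z_n^* .
\]
Then $T_n$ is a row isometry with $\pi_n(b)T_n=T_n\pi_n(\theta_n(b))$, and $(\pi_n,T_n)$ generates $\T(B,\theta)$.
For odd $n$ we do the same in $\T(B,\theta')$, with $Z_1=1$.

Suppose that $k_1,\dots,k_n$ and $Z_n$ have been chosen, say with $n$ even.
We have
\[
Va_{n+2}^*=Vu_{k_{n+2}}^*u_{k_{n+1}}a_n^* .
\]
Prescribe a tolerance and a finite subset of $B$ that contains the entries of $a_n^*$, and choose $k_{n+1}$ beyond the corresponding $k_0$.
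Whatever $k_{n+2}>k_{n+1}$ is chosen at the next step, there is an invariant unitary $z$ that almost commutes with this set and such that $zVa_n^*z^*$ is close to $Va_{n+2}^*$.
Set $Z_{n+2}=Z_nz^*$.
The odd steps are the same, using $V'a_{n+2}^*=V'u_{k_{n+2}}u_{k_{n+1}}^*a_n^*$.

Thus $(\pi_{n+2},T_{n+2})$ can be made as close to $(\pi_n,T_n)$ as we wish on any finite set, and the finite set and the tolerance may depend on $(\pi_n,T_n)$.
We use this freedom in two ways.
First we make the even and the odd sequences converge pointwise, to $(\pi,T)$ and $(\pi',T')$ respectively.
Secondly we fix a dense sequence in each of the two algebras, and at step $n$ we approximate its first $n$ terms within $1/n$ by $*$-polynomials in $(\pi_n,T_n)$.
We require that all later changes move the values of these polynomials by less than $1/n$ in total.
Then $(\pi,T)$ generates $\T(B,\theta)$ and $(\pi',T')$ generates $\T(B,\theta')$.

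Both limits are representations of $\T(B,\theta_\infty)$, and they are equivariant.
Since $P$ commutes with invariant elements we have $1-TT^*=P$ and $\|\pi(b)P\|=\|b\|$.
The same holds for $(\pi',T')$.
By the uniqueness theorem both representations are faithful.
Hence there is an equivariant $*$-isomorphism $\Phi$ with $\Phi\pi=\pi'$ and $\Phi(T)=T'$.
The unitaries $y_n=Z_{2n+1}^*\Phi(Z_{2n})$ are as required.
If all the $Z_n$ commute with $A$ then $\pi$ and $\pi'$ are the identity on $A$, and so is $\Phi$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{T:main}
Let $(X,\si)$ and $(X,\rho)$ be classical systems of multiplicity $d$.
The following are equivalent:
\begin{enumerate}
\item the systems have the same KMS states;
\item there is an equivariant $*$-isomorphism
\[
\Phi\colon\T(X,\si)\otimes\U_d\to\T(X,\rho)\otimes\U_d,
\]
and there are invariant unitaries $y_n$ with $y_n\Phi(f)y_n^*\to f$ for all $f\in C(X)$.
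\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii) and let $\psi$ be a KMS${}_\beta$ state on $\T(X,\rho)$.
Then $\psi\otimes\tr$ is a KMS${}_\beta$ state, so it is unchanged under conjugation by invariant unitaries.
Hence $(\psi\otimes\tr)\Phi$ restricts to a KMS${}_\beta$ state on $\T(X,\si)$ that agrees with $\psi$ on $A$.
As $\Phi^{-1}$ has the same properties as $\Phi$, we get (i).

Assume (i).
For $d=1$ the systems coincide, so let $d\ge2$.
By Proposition \ref{P:same}, for every $k$ the open sets
\[
O_{\pi,k}=\{x\in X\mid\dist(\si_i(x),\rho_{\pi(i)}(x))<1/k\text{ for all }i\},\qquad\pi\in\Sym_d,
\]
cover $X$.
A subordinate partition of unity is a continuous map $\eta_k\colon X\to\Pi$.
If $x\in O_{\pi,k}\cap O_{\pi',k}$ and $q=\pi^{-1}\pi'(p)$ then $\dist(\si_p(x),\si_q(x))<2/k$.
Therefore, if $x\in O_{\pi,k}$ for every vertex $\pi$ of a face $c$, then
\begin{equation}\label{E:diam}
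\dist(\si_p(x),\si_q(x))\le2d/k\quad\text{for $p,q$ in the same block of }\P_c .
\end{equation}

Let $N$ and $u$ be as in Proposition \ref{P:simplex}, and write $\U_d=M_N^{\otimes\infty}$ and $B=A\otimes\U_d$.
Let $u_k\in M_d(B)$ be the unitary $u\eta_k$, with $M_N$ placed in the $k$-th tensor factor.
If $c$ is the smallest face containing $\eta_k(x)$ and $\pi$ is one of its vertices, then $u\eta_k(x)\in U_\pi G(\P_c,N)$.
By \eqref{E:diam} the second factor almost commutes with $\theta_\si(f)(x)$, while $U_\pi\theta_\si(f)(x)U_\pi^*$ is close to $\theta_\rho(f)(x)$.
These estimates are uniform in $x$, and the $u_k$ asymptotically commute with $\U_d$.
Hence
\[
u_k(\theta_\si\otimes\id)(b)u_k^*\to(\theta_\rho\otimes\id)(b)\quad\text{for all }b\in B .
\]

Next let $l(k)>k$.
Make $Q=\Pi\times\Pi$ into a partitioned complex by giving $c\times c'$ the partition of the face spanned by $c$ and $c'$.
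Let $F_t$ be a path of unitaries in $M_N\otimes M_N$ from $1$ to the flip.
With $u$ placed in the first copy of $M_N$, define
\[
W_t(y,y')=F_t\,u\big((1-t)y+ty'\big)^*F_t^*\,u(y)\in M_d\otimes M_N\otimes M_N .
\]
If $\pi$ is a vertex of a face $c$ that contains $y$ and $y'$, then both values of $u$ here lie in $U_\pi G(\P_c,N)$.
Now $F_t$ commutes with $U_\pi$ and normalizes $G(\P_c,N^2)$.
So every $W_t$ is a section, and $W_0=1$.

Let $\xi_k=(\eta_k,\eta_{l(k)})$, and let $\iota_k$ embed $M_N\otimes M_N$ as the $k$-th and the $l(k)$-th tensor factors.
Then
\[
(\id\otimes\iota_k)(W_1\xi_k)=u_{l(k)}^*u_k .
\]
Since $O_{\pi,l(k)}\subseteq O_{\pi,k}$, condition \eqref{E:close} follows from \eqref{E:diam}.
Thus Theorem \ref{T:vanish} supplies the unitaries $z_k$ of Proposition \ref{P:EK}.
By Remark \ref{R:sym} the $u_k^*$ arise from the same construction with $\si$ and $\rho$ interchanged, and this supplies the $z_k'$.
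Proposition \ref{P:EK} now gives (ii).
\end{proof}

\begin{remark}\label{R:zero}
If $X$ is totally disconnected then Theorem \ref{T:main} holds with $\bC$ in the place of $\U_d$, for every $d$.
Indeed choose locally constant maps $\pi_k\colon X\to\Sym_d$ with $x\in O_{\pi_k(x),k}$.
Let $u_1$ be the permutation matrix of $\pi_1$.
Let $u_k^*u_{k+1}$ be a locally constant signed permutation matrix of $\pi_k^{-1}\pi_{k+1}$ with determinant one on every cycle.
For $l>k$ the signed permutation matrix $u_l^*u_k(x)$ then lies in $G(\P_c,1)$, where $c$ is spanned by $\pi_k(x),\dots,\pi_l(x)$, and \eqref{E:diam} applies.
Likewise $u_lu_k^*(x)$ lies in $G(\P_{c^{-1}},1)$.
So we may use Theorem \ref{T:vanish} for the finite set $Q$ of all pairs $(\P,w)$, where $w$ is a signed permutation matrix in $G(\P,1)$.
\end{remark}

\subsection{The Cuntz-Pimsner algebra}

Every equivariant $*$-isomorphism $\Phi\colon\T(B,\theta)\to\T(B,\theta')$ maps $P$ to $P'$.
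Indeed $P'$ annihilates the elements $\Phi(V_i)$ of degree one, so that $P'\le\Phi(P)$, and equality follows by symmetry.

\begin{theorem}\label{T:CP}
Let $(X,\si)$ and $(X,\rho)$ be classical systems of multiplicity $d$ with the same KMS states.
Then every $\Phi$ as in Theorem \ref{T:main} descends to an equivariant $*$-isomorphism
\[
\O(X,\si)\otimes\U_d\to\O(X,\rho)\otimes\U_d .
\]
\end{theorem}

\begin{proof}
The unitaries $y_n$ commute with $P'$, and $y_nP'\in(A\otimes\U_d)P'$.
Since $A$ is central in $A\otimes\U_d$ we get
\[
\Phi(fP)=\Phi(f)P'=\lim_ny_n^*fy_nP'=fP'\quad\text{for all }f\in A .
\]
A function $f$ satisfies $f\si_1=\dots=f\si_d=0$ if and only if $\L_\si(|f|^2)=0$.
Hence $J_\si=J_\rho$ by Proposition \ref{P:same}.
Thus $\Phi$ maps the ideal generated by $J_\si P$ onto the ideal generated by $J_\rho P'$.
As $\U_d$ is nuclear, the quotients are the algebras in the statement.
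\end{proof}

The same proof applies without a tensor factor in the setting of Remark \ref{R:zero}.

\section{Applications}

Recall from \cite{DavKat11} that systems $(X,\si)$ and $(Y,\rho)$ of multiplicity $d$ are \emph{piecewise conjugate} if there are a homeomorphism $\phi\colon X\to Y$ and an open cover $\{O_\pi\}_{\pi\in\Sym_d}$ of $X$ such that $\phi\si_i=\rho_{\pi(i)}\phi$ on $O_\pi$ for all $i$.

\begin{theorem}\label{T:pc}
Two classical systems $(X,\si)$ and $(Y,\rho)$ of multiplicity $d$ are piecewise conjugate if and only if there is an equivariant $*$-isomorphism
\[
\T(X,\si)\otimes\U_d\to\T(Y,\rho)\otimes\U_d
\]
that maps $C(X)$ onto $C(Y)$.
In this case $\O(X,\si)\otimes\U_d$ and $\O(Y,\rho)\otimes\U_d$ are $*$-isomorphic by a map with the same properties.
\end{theorem}

\begin{proof}
After transporting $\rho$ by a homeomorphism we may assume that $X=Y$.
We have to show that the systems are piecewise conjugate by $\phi=\id$ if and only if there is an equivariant $\Phi$ with $\Phi|_A=\id$.
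The last statement then follows from Theorems \ref{T:main} and \ref{T:CP}.

Suppose that $\{O_\pi\}$ is a cover as in the definition.
Let $\eta\colon X\to\Pi$ be a partition of unity whose $\pi$-th coordinate has closed support inside $O_\pi$.
In the proof of Theorem \ref{T:main} we may take $\eta_k=\eta$ for all $k$.
Then $X^k_{pq}$ is contained in the closed set
\[
\bigcup_c\ \bigcap_{\pi\in c}\operatorname{supp}\eta_\pi ,
\]
where $c$ runs over the faces for which $p$ and $q$ are in the same block of $\P_c$, and $\pi$ over the vertices of $c$.
For each such face we have $\si_p=\si_q$ on the open set $\bigcap_{\pi\in c}O_\pi$.
The corresponding statement holds for $\rho$.
Hence the last parts of Theorem \ref{T:vanish} and Proposition \ref{P:EK} apply and give $\Phi|_A=\id$.

Conversely let $\Phi$ be equivariant with $\Phi|_A=\id$, and let $B=A\otimes\U_d$.
By Subsection \ref{Ss:Pimsner} there is a $u\in M_d(B)$ with $\Phi(V)P'=V'uP'$.
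It is an isometry, and thus a unitary because $M_d(B)$ is finite.
The covariance relations give $(f\rho_j)u_{ji}=u_{ji}(f\si_i)$ for all $f\in A$.
Therefore $\rho_j=\si_i$ on the open set where $u_{ji}\ne0$.
For every $x$ the matrix $[\tr(u_{ji}(x)^*u_{ji}(x))]$ is doubly stochastic.
By Birkhoff's theorem there is a permutation $\pi$ with $u_{\pi(i)i}(x)\ne0$ for all $i$.
Thus $\si_i=\rho_{\pi(i)}$ near $x$ for all $i$.
\end{proof}

The next corollary concerns the Pimsner algebras themselves, and it applies in particular to piecewise conjugate systems.

\begin{corollary}
Let $(X,\si)$ and $(X,\rho)$ be classical systems of multiplicity $d$ with the same KMS states.
Then there is an isomorphism between the lattices of all closed ideals of $\T(X,\si)$ and $\T(X,\rho)$ under which corresponding subquotients have isomorphic K-theory after inverting $d!$.
If $d\le2$ or $X$ is totally disconnected, then $\T(X,\si)$ and $\T(X,\rho)$ are equivariantly $*$-isomorphic.
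The same statements hold for $\O(X,\si)$ and $\O(X,\rho)$.
\end{corollary}

\begin{proof}
For $d\ge3$ and any C*-algebra $C$, the closed ideals of $C\otimes\U_d$ are the $J\otimes\U_d$ for closed ideals $J$ of $C$, and $K_*(C\otimes\U_d)=K_*(C)\otimes\bZ[1/d!]$.
Now apply Theorem \ref{T:main}, Remark \ref{R:zero} and Theorem \ref{T:CP}.
\end{proof}

\begin{remark}\label{R:examples}
The relations in Theorems \ref{T:main} and \ref{T:pc} are different.
On $X=[-1,1]$ let
\[
\si_1(x)=x,\quad\si_2(x)=-x \qquad\text{and}\qquad \rho_1(x)=|x|,\quad\rho_2(x)=-|x| .
\]
These systems have the same KMS states, so their Pimsner algebras are equivariantly $*$-isomorphic.
They are not piecewise conjugate by any homeomorphism, since the $\si_i$ are locally injective and the $\rho_i$ are not.
Consequently no equivariant $*$-isomorphism of the Toeplitz-Pimsner algebras preserves $C(X)$.
By \cite[Theorem 3.22]{DavKat11} the tensor algebras are not even isomorphic as algebras.

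The condition on $\Phi|_{C(X)}$ in Theorem \ref{T:main} cannot be dropped, even for $d=1$.
On $X=\{0,1,2\}$ let $\si(x)=\max\{x-1,0\}$ and $\rho(x)=0$.
These maps are not conjugate.
However in the Fock representations on $\bC^3\otimes\ell^2(\bZ_+)$ both Toeplitz-Pimsner algebras are generated by the unilateral shift and $C(X)\otimes\mathcal K$, and their gauge actions coincide.
\end{remark}

\end{document}
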